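\documentclass[draftcls,12pt,onecolumn,oneside]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newcommand{\F}{\mathbb{F}_2}

\begin{document}

\title{On the Number of Ancilla Qubits Needed for Fault-Tolerant Quantum Error Correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The ancilla cost of a stabilizer code is the least number of reusable extra qubits with which the code can be corrected fault-tolerantly. We study this cost for protocols made of Clifford gates, measurements, resets and classical feedback. The best existing protocol for an arbitrary code of distance $d$, due to Chao and Reichardt, uses $d+1$ ancillas, and they suggested that this might be optimal. We show that $\lfloor (d+3)/2\rfloor$ ancillas suffice for every stabilizer code. The protocol measures each generator through a sequence of single-qubit factors whose partial products stay far from all nontrivial logical operators. We then prove that, for every $d\ge5$, some codes cannot be corrected with fewer ancillas, even by adaptive protocols that use the data qubits as workspace. The worst-case ancilla cost is therefore exactly $\lfloor (d+3)/2\rfloor$. Finally, every pure code of distance $d\ge 6$ needs at least $\lfloor d/3\rfloor$ ancillas.
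\end{abstract}

\begin{keywords}
Quantum error correction, fault tolerance, stabilizer codes, flag qubits, hook errors, lower bounds.
\end{keywords}

\section{Introduction}

A quantum error correction protocol is fault-tolerant if it still works when a few of its own gates and measurements fail. Such a protocol extracts the syndrome into ancilla qubits, which compete with the code for space on the device. We define the ancilla cost of a stabilizer code of distance $d$ as the least number of ancillas that suffices against $t=\lfloor (d-1)/2\rfloor$ faults, when ancillas can be measured, reset and reused freely.

The first fault-tolerant protocol, by Shor \cite{shor}, uses a verified cat state with as many qubits as the weight of the generator being measured. The protocols of Steane \cite{steane} and Knill \cite{knill} use whole code blocks. Chao and Reichardt \cite{cr18} showed that two ancillas suffice for several distance-three codes, if one of them serves as a flag for faults that spread to many data qubits; see also \cite{yk}. Chamberland and Beverland \cite{cb} extended the method to any distance, for codes and circuits whose flagged errors can be told apart by their syndromes. Chao and Reichardt \cite{cr20} then gave a protocol for every stabilizer code, with $d+1$ ancillas for odd $d$. They also argued informally that $d+1$ may be optimal for flag protocols that apply to arbitrary codes. To our knowledge this has remained the best general bound. Other related work treats slow reset \cite{pr,am}, shorter cat states \cite{cutcat}, and lower bounds on the number of measurements \cite{lgl} or the depth \cite{chu} of noiseless circuits.

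In this paper we determine the worst-case ancilla cost for every $d\ge5$: it is $t+2$. Thus four ancillas suffice for every code of distance five, instead of six, and the saving tends to a factor of two as $d$ grows. The informal argument in \cite{cr20} assumes that a correlated error must be recognized from the flags alone. We use the flags together with the syndrome, as in \cite{cr18,cb}, and prove that every code, degenerate or not, has generators and a gate sequence for which this succeeds. In the other direction, we show that $t+2$ ancillas are necessary for any code whose nontrivial stabilizers all have weight at least $8(t+2)^2$. This bound places no restriction on the form of the Clifford circuit or on its length. We are not aware of an earlier lower bound on the ancilla cost that holds in this generality and grows with $d$.

\section{Circuit Model and Problem Formulation}\label{sec:model}

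We identify the Pauli operators on $m$ qubits, up to phase, with the vectors of $V_m=\F^{2m}$, so that multiplication becomes addition. The weight $|v|$ is the number of qubits on which $v$ acts, and the distance between $u$ and $v$ is $|u+v|$. For a subspace $G$, we write $G^\perp$ for the set of vectors that commute with all of $G$.

Let $\mathcal C$ be a stabilizer code on $n$ qubits that encodes at least one qubit. Its stabilizer is $S\subseteq V_n$, and $N=S^\perp$. The nontrivial logical operators are the elements of $N\setminus S$, and the distance $d$ is their minimum weight. We let $W$ be the minimum weight of a nonzero element of $S$. The code is \emph{pure} if $W\ge d$. Throughout, $t\ge1$ is an integer with $2t+1\le d$. Hence every vector of $N$ of weight at most $2t$ lies in $S$.

A \emph{protocol} acts on the $n$ data qubits and on $a$ ancillas, which start in $|0\rangle$ and are discarded at the end. It is a finite sequence of operations. Each is a Clifford gate on one or two qubits, a measurement of one qubit in the $Z$ basis, or a reset of one qubit to $|0\rangle$. Operations may act on any qubits, including data qubits, and may depend on earlier outcomes through noiseless classical computation. We regard a qubit that is reset or discarded as having been measured first.

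A \emph{fault} at an operation applies an arbitrary Pauli operator to the qubits of that operation, and at a measurement it may also flip the outcome. A fault may also apply a Pauli operator to a single qubit between operations. General faults at the same locations reduce to these by linearity.

A protocol is \emph{$t$-fault-tolerant} if the following hold for every set of $s\le t$ faults and every sequence of outcomes.
\begin{itemize}
\item[(F1)] Let $E$ be a Pauli error with $|E|+s\le t$. For all $\psi\in\mathcal C$, the input $E\psi$ is mapped to $A\psi$, where $A$ does not depend on $\psi$ and is a linear combination of Pauli operators of weight at most $s$.
\item[(F2)] For any input, the output lies in the span of the states $E\psi$ with $|E|\le s$ and $\psi\in\mathcal C$.
\end{itemize}
Given (F2), condition (F1) says that ideal decoding of the output returns $\psi$. So this is the standard definition \cite{agp,gottesman}, which is also the one used in \cite{cb,cr20}.

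The \emph{ancilla cost} of $\mathcal C$ is the least $a$ for which a $\lfloor (d-1)/2\rfloor$-fault-tolerant protocol exists. Section~\ref{sec:upper} bounds it from above for all codes, and Section~\ref{sec:lower} bounds it from below in terms of $W$.

\section{An Achievable Protocol with $t+2$ Ancillas}\label{sec:upper}

We measure a generator with a cat state of only $t+1$ qubits, and use one more ancilla to check the cat state repeatedly. Flipping all the cat qubits unnoticed takes $t+1$ faults. Such a flip leaves on the data a partial product of the generator, called a hook error.

No set of $t$ faults can do this. However, the decoder must distinguish between two sets of $t$ faults, and these can differ by one flip and $t-1$ further errors. We therefore need every hook error to be at distance at least $t$ from $N\setminus S$. Ordering gates to control hook errors is a familiar technique for particular codes \cite{cr18}. We first show that it can be made to work for every code, if a qubit may be visited more than once and qubits outside the support of the generator may be visited too.

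\subsection{Safe Walks}

A \emph{walk to $g$} is a sequence $0=p_0,p_1,\dots,p_\ell=g$ in $V_n$ in which each step $u_j=p_j+p_{j-1}$ has weight one. Let $q_j$ be the qubit on which $u_j$ acts. The \emph{line} of step $j$ consists of the four vectors that agree with $p_j$ outside $q_j$. We need lines because a fault at a gate on $q_j$ can put an arbitrary error on that qubit. A walk is \emph{safe} if every point of every one of its lines has distance at least $t$ from $N\setminus S$.

\begin{lemma}\label{lem:walk}
$S$ has a basis in which every vector has a safe walk of length $O(n^3)$.
\end{lemma}

\begin{IEEEproof}
Let $S_1\subseteq S$ be the span of the vectors of $N$ of weight at most $2t$. In this proof a \emph{coset} is a coset of $S_1$ in $N$. Distinct cosets are at distance at least $2t+1$. Say that a set \emph{touches} a coset if it has a point within distance $t-1$ of that coset. A set of diameter at most two touches at most one coset, since $2(t-1)+2<2t+1$. A walk is safe exactly when its lines touch only cosets contained in $S$.

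Choose a basis of $N$ greedily, taking each time a lightest vector outside the span of those already chosen. No basis vector $b$ is a sum of two lighter vectors of $N$, because both would lie in the span of the earlier ones. The basis vectors of weight at most $2t$ span $S_1$. Call the others \emph{heavy}, and let $N'$ be their span. Then $S=S_1\oplus(S\cap N')$.

For $x\in N$ and a basis vector $b$, the \emph{straight walk} from $x$ to $x+b$ adds the single-qubit factors of $b$ one at a time. We claim that its lines touch only $x+S_1$ and $x+b+S_1$. (The argument is of the kind used for Voronoi regions of linear codes \cite{agrell}.) By translation, take $x=0$. Every point $p$ on one of the lines satisfies $|p|+|p+b|\le|b|+1$. Suppose that $|p+y|\le t-1$ for some $y\in N$ with $y\notin S_1$ and $y+b\notin S_1$. Then
\[
|y|+|y+b|\le |b|+2t-1 .
\]
Both terms on the left are at least $2t+1$, so both are less than $|b|$. This writes $b$ as a sum of two lighter vectors of $N$, a contradiction.

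Hence every basis vector that lies in $S$ has a safe straight walk. It remains to treat a vector $g=b_1+\dots+b_r\in S$, where $r\ge2$ and the $b_i$ are distinct heavy basis vectors.

Let $\alpha_0,\dots,\alpha_A$ be the straight walk from $0$ to $b_1$. Let $\beta_0,\dots,\beta_B$ be the concatenation of the straight walks through $0,\ b_2,\ b_2+b_3,\ \dots,\ b_2+\dots+b_r$. Then $A\le n$ and $B\le 2n^2$. Label vertex $(i,j)$ of the plane grid $\{0,\dots,A\}\times\{0,\dots,B\}$ by $\alpha_i+\beta_j$. Every grid edge is then a step and has a line, and every grid path from $(0,0)$ to $(A,B)$ is a walk to $g$. If the line of an edge touches a coset not contained in $S$, color the edge by that coset. The colors have two properties.
\begin{enumerate}
\item All colored edges of one grid cell have the same color. Indeed, the points on the four lines of a cell agree outside two qubits, so they form a set of diameter at most two.
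\item No color occurs on both boundary routes from $(0,0)$ to $(A,B)$. The route through $(A,0)$ consists of straight walks through $0,\ b_1,\ b_1+b_2,\ \dots,\ g$. The route through $(0,B)$ consists of straight walks through $0,\ b_2,\ \dots,\ b_2+\dots+b_r,\ g$. The cosets of $0$ and $g$ are not colors. So a color on the first route is the coset of a sum containing $b_1$, and a color on the second is the coset of a sum not containing $b_1$. These differ, as the $b_i$ are independent modulo $S_1$.
\end{enumerate}

Suppose that no path of uncolored edges joins $(0,0)$ to $(A,B)$. Then some minimal edge cut between these corners consists of colored edges. By planar duality, the cut can be listed so that it starts on one boundary route, ends on the other, and any two consecutive edges belong to a common cell. By the first property all its edges have the same color, which contradicts the second. So there is a simple uncolored path. It is a safe walk to $g$ with fewer than $(A+1)(B+1)=O(n^3)$ steps.
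\end{IEEEproof}

\subsection{Measuring One Generator}

The ancillas are $t+1$ \emph{cat qubits} $c_0,\dots,c_t$ and a \emph{helper} $h$. A \emph{sweep} does the following for $i=1,\dots,t$: reset $h$, apply CNOT gates from $c_{i-1}$ and from $c_i$ to $h$, and measure $h$. Each outcome is a \emph{flag}, which is \emph{raised} if it equals $1$. A \emph{block} consists of $2t+1$ sweeps.

Let $g$ be a generator from Lemma~\ref{lem:walk}, with its sign chosen so that it fixes $\mathcal C$, and let $u_1,\dots,u_\ell$ be the steps of its safe walk. The \emph{gadget} for $g$ is as follows.
\begin{enumerate}
\item Reset the cat qubits, prepare $(|0\cdots0\rangle+|1\cdots1\rangle)/\sqrt2$ on them, and run block $0$.
\item For $j=1,\dots,\ell$, apply $u_j$ to the data, controlled on $c_0$, and then run block $j$.
\item As operators, $u_\ell\cdots u_1=\omega g$ with $\omega\in\{\pm1,\pm i\}$. Apply the Clifford gate $\mathrm{diag}(1,\omega^{-1})$ to $c_0$, and measure every cat qubit in the $X$ basis. The parity of the outcomes is the \emph{syndrome bit}.
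\end{enumerate}
Without faults, the gadget measures $g$ and raises no flag.

All the gates are Clifford, so a faulty run can be described by propagating Pauli errors through the ideal run. The flags, the syndrome bit and the final data error are linear functions of the incoming data error and the faults. An error on the data passes through the gadget unchanged. It can put only $Z$ errors on $c_0$, so it does not affect the flags.

\begin{claim}\label{cl:gadget}
Suppose that a gadget contains $s\le2t$ faults and raises no flag. Then, modulo $S$, it adds to the data error either
\begin{itemize}
\item[(a)] a vector of weight at most $s$, or
\item[(b)] a vector $p+v$, where $p$ lies on a line of the walk and $|v|\le s-t-1$.
\end{itemize}
In particular, (b) requires $s\ge t+1$.
\end{claim}

\begin{IEEEproof}
Choose a fault-free sweep in each block. During the chosen sweep of block $j$ no flag is raised, so the $X$ part of the error on the cat qubits is $(\varepsilon_j,\dots,\varepsilon_j)$ for some $\varepsilon_j\in\F$. Let \emph{segment} $j$ be the part of the gadget between the chosen sweeps of blocks $j-1$ and $j$. It contains the controlled $u_j$ and no other gate on the data.

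Call a fault an \emph{ancilla fault} if its location involves an ancilla. Every other fault adds a vector of weight at most one to the data error. The controlled $u_j$ adds $\varepsilon_{j-1}u_j+f_j$, where $f_j$ is supported on $q_j$, and $f_j=0$ unless segment $j$ contains an ancilla fault.

No gate in a segment changes the $X$ part of the error on a cat qubit, and no location involves two cat qubits. So if $\varepsilon_j\ne\varepsilon_{j-1}$, then segment $j$ contains at least $t+1$ ancilla faults. Since $s\le2t$, this happens for at most one $j$.

If it never happens, then $\sum_i\varepsilon_{i-1}u_i$ is $0$ or $g$, and the remaining terms have total weight at most $s$. This is case (a). If it happens at $j$, then $\sum_i\varepsilon_{i-1}u_i$ is $p_j$ or $p_j+g$. The point $p=p_j+f_j$ lies on the line of step $j$, and the remaining terms come from at most $s-t-1$ other faults. This is case (b).
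\end{IEEEproof}

\subsection{The Full Protocol}

We use Shor's repetition rule \cite{shor} and a lookup decoder in the manner of \cite{cb}. A \emph{round} runs the gadget for each generator once and reports a syndrome. Rounds are repeated until the last $2t+1$ of them raise no flag and report the same syndrome $y$. We call these rounds the \emph{window}.

With at most $t$ faults, the first $(t+1)(2t+1)$ rounds contain $2t+1$ consecutive fault-free ones, so the repetition ends by then. If it has not ended, the protocol stops without a correction.

A \emph{scenario} is a Pauli input error together with a set of faults in the rounds. Its \emph{cost} is the weight of the error plus the number of faults. A scenario determines the \emph{transcript}, which is the list of all flags and syndrome bits. The correction is chosen as follows.
\begin{itemize}
\item If some scenario of cost at most $t$ gives the observed transcript, choose one, $F^*$. Choose a round of the window that is fault-free in $F^*$, and let $e^*$ be the data error of $F^*$ at that round.
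\item Otherwise, let $e^*$ be any Pauli operator with syndrome $y$.
\end{itemize}
In both cases $e^*$ has syndrome $y$. The protocol applies $e^*$ by single-qubit gates.

\begin{claim}\label{cl:ft}
This protocol is $t$-fault-tolerant.
\end{claim}

\begin{IEEEproof}
Every input is a superposition of states $E\psi$ with $E$ a Pauli operator and $\psi\in\mathcal C$, so it is enough to consider such inputs. Suppose there are $s\le t$ faults. Let $F$ be the actual scenario, and $e_i$ its data error at the start of round $i$.

Let $i$ be any round of the window that is fault-free in $F$. Then $e_i$ has syndrome $y$. No flag is raised from round $i$ onwards, and only case (a) of Claim~\ref{cl:gadget} can occur. Each fault in the correction adds weight at most one. So the output error is
\begin{equation}\label{eq:out}
e_i+e^*+v \pmod S,\qquad |v|\le s .
\end{equation}
Since $e_i+e^*\in N$, this proves (F2).

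For (F1), suppose that $|E|+s\le t$. Then $F$ has cost at most $t$, so the decoder does choose some $F^*$. Let $e_i^*$ be its data error at the start of round $i$. At any two rounds of the window that are fault-free in $F^*$, these errors have the same syndrome, and by Claim~\ref{cl:gadget} they differ modulo $S$ by a vector of weight at most $t$. Hence they are equal modulo $S$. The window has $2t+1$ rounds, so we can take $i$ to be fault-free in both $F$ and $F^*$. By \eqref{eq:out}, it remains to show that $x=e_i+e_i^*$ lies in $S$. We know that $x\in N$.

Consider the scenario $F+F^*$, obtained by adding the two input errors and the two faults at each location, in the first $i-1$ rounds. Its cost is at most $2t$ and its final data error is $x$. It raises no flag, because $F$ and $F^*$ have the same transcript. Apply Claim~\ref{cl:gadget} to each gadget. Case (b) occurs at most once.

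If it does not occur, then $x$ is equal modulo $S$ to a vector of $N$ of weight at most $2t$, so $x\in S$. If it occurs, then $x=p+v$ modulo $S$, where $p$ lies on a line of a safe walk and $|v|\le 2t-(t+1)=t-1$. By safety $p+v\notin N\setminus S$, so again $x\in S$.
\end{IEEEproof}

There are $O(t^2)$ rounds of at most $n$ gadgets, and each gadget has $O(t^2n^3)$ operations. This gives the following theorem.

\begin{theorem}\label{th:upper}
Every stabilizer code of length $n$ and distance at least $2t+1$ has a $t$-fault-tolerant protocol with $t+2$ ancillas and $O(t^4n^4)$ operations.
\end{theorem}

\section{Unachievability with Fewer Ancillas}\label{sec:lower}

Some hypothesis on the code is needed for a lower bound. For example, two blocks of the Steane code can be corrected with no extra qubits \cite{reichardt}. Our hypothesis is that $W$ is large. The proof uses only (F1), and only faults on single qubits.

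The idea is to follow one fault-free run backwards from its end, and to track how an undetected error would appear at the output. Fault tolerance forces this output error to be light modulo $S$. We show that with too few ancillas its actual weight can never grow large enough to reach a nonzero element of $S$. The run then never learns anything about the syndrome. Propagating measurements backwards is a standard way to find the checks of a Clifford circuit; see \cite{dp}.

\subsection{Following a Run Backwards}

Fix a $t$-fault-tolerant protocol with $a$ ancillas. We write each reset as a measurement followed by an $X$ gate if the outcome is $1$. We also let the protocol begin and end by measuring every ancilla. These changes preserve fault tolerance, because a fault at an added location acts like a fault at an adjacent original location, or has no effect on the data.

Fix a sequence of outcomes that can occur with no faults on an input in $\mathcal C$. It determines operators $O_1,\dots,O_T$ on $n+a$ qubits, each a Clifford gate or a projector onto a $Z$ eigenspace of one qubit. \emph{Time} $\tau$ is the moment between $O_\tau$ and $O_{\tau+1}$. Let $\langle b|$ be the final outcome on the ancillas, and put
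\[
K_\tau=(I\otimes\langle b|)\,O_T\cdots O_{\tau+1},\qquad 0\le\tau\le T .
\]
Because the ancillas are measured first, $K_0=K\otimes\langle0\cdots0|$ for an operator $K$ on the data. By (F1), $K\psi=\gamma\psi$ for all $\psi\in\mathcal C$, with a constant $\gamma\neq0$. In particular, every $K_\tau$ is nonzero.

A \emph{transfer pair} at time $\tau$ consists of a subspace $G\subseteq V_{n+a}$ of dimension $a$ with $G\subseteq G^\perp$, and a linear surjection $L:G^\perp\to V_n$ with kernel $G$, such that
\begin{equation}\label{eq:transfer}
K_\tau E=L(E)\,K_\tau\quad\text{up to a phase, for all }E\in G^\perp .
\end{equation}
Since $K_\tau\neq0$, the map $L$ preserves commutation. Time $T$ has a transfer pair in which $G$ is spanned by the ancilla operators $Z$, and $L$ is the restriction to the data. It satisfies $|L(E)|\le|E|$.

\begin{lemma}\label{lem:zero}
Time $0$ has no transfer pair.
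\end{lemma}

\begin{IEEEproof}
Otherwise, by \eqref{eq:transfer}, the range of $K_0$ is invariant under all Pauli operators, so $K$ is invertible. Take a nonzero $\psi\in\mathcal C$. For every $E$ of weight one, (F1) with $s=0$ shows that $KE\psi$ is a multiple of $\psi$. Hence so is $E\psi$. But $X$ and $Z$ on one qubit have no common eigenvector.
\end{IEEEproof}

\begin{lemma}\label{lem:gap}
Let $(G,L)$ be a transfer pair at time $\tau$. Consider $s\le t$ single-qubit faults, each placed at time $\tau$ or separated from it only by gates, which together propagate to $E\in G^\perp$ at time $\tau$. If $|L(E)|+t<W$, then $|L(E)|\le s$.
\end{lemma}

\begin{IEEEproof}
By \eqref{eq:transfer}, the fixed outcomes can still occur, and the output on $\psi\in\mathcal C$ is $\gamma L(E)\psi$ up to a fixed phase. By (F1), this is a linear combination of states $E'\psi$ with $|E'|\le s$. Only those $E'$ with the syndrome of $L(E)$ contribute, and they are all equal modulo $S$. So $L(E)+E'$ acts as a scalar on $\mathcal C$ for one such $E'$, and therefore lies in $S$. Its weight is less than $W$, so it is zero.
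\end{IEEEproof}

\begin{lemma}\label{lem:step}
Let $(G,L)$ be a transfer pair at time $\tau\ge1$. If $O_\tau$ is a measurement, assume that $|L(E)|<W$ for all $E\in G^\perp$ of weight one. Then time $\tau-1$ has a transfer pair $(G',L')$ such that every $E\in G'^\perp$ satisfies
\[
L'(E)=L(\tilde E)\quad\text{for some }\tilde E\in G^\perp\text{ with }|\tilde E|\le|E|+1 .
\]
If $O_\tau$ measures qubit $q$, then $Z_q\in G'$.
\end{lemma}

\begin{IEEEproof}
If $O_\tau$ is a gate $U$, take $G'=U^\dagger GU$, $\tilde E=UEU^\dagger$ and $L'(E)=L(\tilde E)$. Otherwise $O_\tau$ is a projector $P$ onto an eigenspace of $z=Z_q$, and $K_{\tau-1}=K_\tau P$. There are three cases.

Case 1: $z\in G$. Then $K_\tau z=\pm K_\tau$. As $K_\tau P\ne0$, we get $K_\tau P=K_\tau$, and we keep the same pair.

Case 2: $z\in G^\perp\setminus G$. The state of the run at time $\tau$ is an eigenvector of $z$, with an eigenvalue that does not depend on the input $\psi\in\mathcal C$. By \eqref{eq:transfer}, $L(z)$ acts as a scalar on $\mathcal C$. So $L(z)$ is a nonzero element of $S$, and $|L(z)|\ge W$. The hypothesis excludes this case.

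Case 3: $z\notin G^\perp$. Take $G'=(G\cap z^\perp)\oplus\langle z\rangle$. It has dimension $a$, and $G'^\perp=(G^\perp\cap z^\perp)\oplus\langle z\rangle$. Define
\[
L'(\tilde E+\varepsilon z)=L(\tilde E),\qquad \tilde E\in G^\perp\cap z^\perp,\ \varepsilon\in\F .
\]
Then \eqref{eq:transfer} holds for $K_\tau P$, because $\tilde E$ commutes with $P$ and $Pz=\pm P$. The kernel of $L'$ is $G'$, so $L'$ is onto by a dimension count.
\end{IEEEproof}

\subsection{Protocols with at Most $t$ Ancillas}

Each backward step can increase weights slightly. Lemma~\ref{lem:gap} removes the increase for errors of weight at most $t$. The next lemma, proved in the Appendix, removes it for all other errors when $G$ is small.

\begin{lemma}\label{lem:extend}
Let $G\subseteq V_{n+r}$ have dimension $r\le t$, with $G\subseteq G^\perp$. Let $L:G^\perp\to V_n$ be a linear map with kernel $G$ that preserves commutation. If $|L(E)|\le|E|$ whenever $|E|\le t$, then $|L(E)|\le2|E|$ for all $E\in G^\perp$.
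\end{lemma}

\begin{theorem}\label{th:t1}
If $W\ge3t+3$, every $t$-fault-tolerant protocol has at least $t+1$ ancillas.
\end{theorem}

\begin{IEEEproof}
Suppose that $a\le t$. We show by downward induction that every time has a transfer pair with $|L(E)|\le2|E|$ for all $E\in G^\perp$, which contradicts Lemma~\ref{lem:zero}. This holds at time $T$. If it holds at time $\tau$, Lemma~\ref{lem:step} gives a pair $(G',L')$ at time $\tau-1$ with $|L'(E)|\le2t+2$ for $|E|\le t$. Since $3t+2<W$, Lemma~\ref{lem:gap} improves this to $|L'(E)|\le|E|$. Lemma~\ref{lem:extend} completes the step.
\end{IEEEproof}

For example, the $[[15,7,3]]$ code has $W=8$, so the two ancillas used for it in \cite{cr18,cb} are necessary.

\subsection{Protocols with $t+1$ Ancillas}

With $t+1$ ancillas, Lemma~\ref{lem:extend} is not available at all times. It is available just before a measurement, because the measured qubit can then be left out. Between two measurements we compare faults at different times, which is where we need $t\ge2$.

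\begin{theorem}\label{th:t2}
If $t\ge2$ and $W\ge8(t+2)^2$, every $t$-fault-tolerant protocol has at least $t+2$ ancillas.
\end{theorem}

\begin{IEEEproof}
By Theorem~\ref{th:t1} we may suppose that $a=t+1$. Call a time \emph{regular} if it has a transfer pair with $|L(E)|\le|E|$ for $|E|\le t$, and $|L(E)|\le2|E|$ for all $E\in G^\perp$. Time $T$ is regular, and time $0$ is not. For a contradiction, it suffices to find an earlier regular time for every regular $\tau>0$. Let $(G,L)$ be the pair at time $\tau$, and let $O_\theta$ be the last measurement with $\theta\le\tau$. We show that $\theta-1$ is regular.

\emph{Cycles.} Only gates occur between times $\theta$ and $\tau$. In this proof a \emph{fault} is a Pauli operator of weight one placed at one of the times $\theta,\dots,\tau$. Let $v(f)$ be the propagation of a fault $f$ to time $\tau$. Let $\sigma(f)\in\F^{t+1}$ list the commutation bits of $v(f)$ with a basis of $G$. We add sets of faults modulo two, and extend $v$ and $\sigma$ linearly.

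A set $\Gamma$ of faults is a \emph{cycle} if $\sigma(\Gamma)=0$, that is, if $v(\Gamma)\in G^\perp$. Its \emph{load} is $|L(v(\Gamma))|$. The load of a sum of cycles is at most the sum of their loads. Every cycle is a disjoint union of minimal nonempty cycles, and each of these has at most $t+2$ elements.

List the faults in order of decreasing time. A fault is a \emph{leader} if it is the first in the list with its value of $\sigma$. The leader of a fault $f$ is the leader with the value $\sigma(f)$.

Consider an initial part of the list that contains all the faults at time $\tau$. If it has $\lambda$ leaders, put
\[
M=2t+4+6\min\{\lambda,(t+2)^2\}.
\]
Note that
\begin{equation}\label{eq:room}
M+3t+4<8(t+2)^2\le W .
\end{equation}
We prove by induction along the list that the following hold within each such part.
\begin{itemize}
\item[(A)] Every cycle with at most $t$ elements has load at most its size.
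\item[(B)] Every minimal cycle of leaders has load at most $M$.
\end{itemize}
These statements imply two more.
\begin{itemize}
\item[(C)] Every cycle of at most $t+3$ leaders has load at most $M+2$.
\item[(D)] Every cycle with at most $t+1$ elements has load at most $M+2t+4$.
\end{itemize}
For (C), split the cycle into minimal cycles. As $2(t+1)>t+3$, at most one has more than $t$ elements. If there is one, the others have at most two elements in total. If there is none, the load is at most $t+3\le M$. For (D), replace each fault by its leader and use (C). Each replacement adds a cycle of size at most $2\le t$, so by (A) it changes the load by at most two.

\emph{The induction.} For the faults at time $\tau$, (A) and (B) follow from regularity. Now add the next fault $f$ in the list. Propagating it through one gate shows that $v(f)=v(\Phi)$ for a set $\Phi$ of at most two faults already listed.

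Take a cycle with at most $t$ elements that contains $f$. Replacing $f$ by $\Phi$ gives a cycle of at most $t+1$ old faults with the same load. By (D), this load is at most $M+2t+4$. By \eqref{eq:room} and Lemma~\ref{lem:gap}, it is at most the size of the original cycle. So (A) still holds.

For (B), we need only consider the case that $f$ is a leader and $\Gamma$ is a minimal cycle of leaders containing $f$. Replace $f$ by the leaders of the faults in $\Phi$. This changes the load by at most four, and gives a cycle of at most $t+3$ old leaders. By (C), the load of $\Gamma$ exceeds the old value of $M$ by at most six. This proves (B) if the new number of leaders satisfies $\lambda\le(t+2)^2$.

Now let $\lambda>(t+2)^2$. We show that $\Gamma$ has load at most $2t$. Suppose not. By (A), the size $\kappa$ of $\Gamma$ is $t+1$ or $t+2$, and $\Gamma$ is not a sum of two cycles of size at most $t$. The values of $\sigma$ on $\Gamma$ span a subspace $U$ of dimension $\kappa-1$.

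Let $f'$ be a leader with $\sigma(f')\in U$. Then $\sigma(f')=\sigma(J)=\sigma(\Gamma\setminus J)$ for some $J\subseteq\Gamma$ with $|J|\le\kappa/2$. If $|J|\ge3$, then $J+\{f'\}$ and $(\Gamma\setminus J)+\{f'\}$ are cycles of size at most $\kappa-2\le t$ with sum $\Gamma$. So $|J|\le2$, and there are at most $1+\kappa(\kappa+1)/2$ such leaders.

If $\kappa=t+2$, then $U=\F^{t+1}$, and so $\lambda\le1+(t+2)(t+3)/2$. If $\kappa=t+1$, then $U$ is a hyperplane. If some leader $f_0$ has $\sigma(f_0)\notin U$, repeat the argument with $\{f'\}+\{f_0\}$ in place of $\{f'\}$, for each leader $f'$ with $\sigma(f')\notin U$. The two cycles now have size at most $\kappa-1=t$, so the same count applies, and $\lambda\le2+(t+1)(t+2)$. In both cases $\lambda\le(t+2)^2$, a contradiction. This completes the induction.

\emph{Crossing the measurement.} Conjugating $(G,L)$ through the gates gives a transfer pair at time $\theta$. By (A), it maps errors of weight one to errors of weight at most one. So Lemma~\ref{lem:step} gives a pair $(G',L')$ at time $\theta-1$, with $Z_q\in G'$ for the measured qubit $q$.

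Let $E\in G'^\perp$ with $|E|\le t$. The error $\tilde E$ of Lemma~\ref{lem:step} is a cycle of at most $t+1$ faults at time $\theta$. By (D), $|L'(E)|\le M+2t+4$. By \eqref{eq:room} and Lemma~\ref{lem:gap}, $|L'(E)|\le|E|$.

Finally, $G'=\langle Z_q\rangle\oplus G''$, where $G''$ has dimension $t$ and acts on the other $n+t$ qubits. Every element of $G'^\perp$ acts on $q$ as $I$ or $Z$, and $L'(Z_q)=0$. Lemma~\ref{lem:extend}, applied to $G''$ on these $n+t$ qubits, gives $|L'(E)|\le2|E|$ for all $E\in G'^\perp$. So $\theta-1$ is regular.
\end{IEEEproof}

\subsection{The Worst-Case Ancilla Cost}

It remains to find codes of a given distance $d\ge3$ with large $W$. Let $t=\lfloor(d-1)/2\rfloor$, $D=8(t+2)^2$ and $n=6D$. Note that $D\ge2d$.

We use the usual Gilbert--Varshamov count \cite{crss}. A uniformly random subspace $S_0\subseteq V_n$ with $S_0=S_0^\perp$ contains a given nonzero vector with probability $1/(2^n+1)$. The number of vectors of weight less than $D$ is at most $2^{n(H(1/6)+(\log_23)/6)}<2^n$, where $H$ is the binary entropy. So some $S_0$ has minimum weight at least $D$.

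Take any $p$ of weight $d$, and let $S=S_0\cap p^\perp$. Then $\dim S=n-1$ and $N=S_0\cup(p+S_0)$. Every nonzero vector of $N$ other than $p$ has weight at least $D-d\ge d$, and $p\notin S$. So this code has distance exactly $d$, and $W\ge D$. Theorems~\ref{th:upper}--\ref{th:t2} now give the first two statements below.

\begin{theorem}\label{th:main}
For every $d\ge5$, the largest ancilla cost of a stabilizer code of distance $d$ is exactly $\lfloor(d+3)/2\rfloor$, and it is attained by a code of length $O(d^2)$. For $d\in\{3,4\}$ it is $2$ or $3$. Every pure code of distance $d\ge6$ has ancilla cost at least $\lfloor d/3\rfloor$.
\end{theorem}

For the last statement, put $t'=\lfloor d/3\rfloor-1\ge1$. A $t$-fault-tolerant protocol is also $t'$-fault-tolerant, and $W\ge d\ge3t'+3$. So Theorem~\ref{th:t1} applies with $t'$ in place of $t$.

\section{Conclusion}

We have determined how many ancillas are needed, in the worst case, to correct a stabilizer code of distance $d\ge5$ fault-tolerantly with Clifford circuits. The answer is $\lfloor(d+3)/2\rfloor$, about half the previous bound, and every pure code needs a number linear in $d$. Our protocol has polynomially many operations, but we do not claim that its generators or its decoder can be computed efficiently. The lower bounds do not cover non-Clifford gates. For $d=3$ and $d=4$, we leave open whether two ancillas always suffice.

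\section*{Appendix: Proof of Lemma~\ref{lem:extend}}

Let $\sigma(v)\in\F^r$ list the commutation bits of $v$ with a basis of $G$, so that $G^\perp=\ker\sigma$. Call a nonzero $E\in G^\perp$ \emph{minimal} if no proper nonempty subset of its single-qubit factors has its sum in $G^\perp$. Every element of $G^\perp$ is a sum of minimal elements with disjoint supports, and a minimal element has weight at most $r+1$. So we need only treat the case that $r=t$ and $E=e_1+\dots+e_{t+1}$ is minimal of weight $t+1$. Suppose that $|L(E)|>2t+2$.

The vectors $\sigma(e_i)$ are nonzero and span $\F^t$. Write $e_J=\sum_{i\in J}e_i$ for $J\subseteq\{1,\dots,t+1\}$. For any $f$ of weight one, there is a set $J$ with $|J|\le|J^c|$ and $\sigma(f)=\sigma(e_J)=\sigma(e_{J^c})$. If $|J|\ge2$, then
\[
E=(f+e_J)+(f+e_{J^c})
\]
is a sum of two elements of $G^\perp$ of weight at most $t$, so $|L(E)|\le2t$. Hence $|J|\le1$, and $\sigma(f)$ is zero or one of the $\sigma(e_i)$.

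Suppose that $\sigma(X_q)$, $\sigma(Y_q)$ and $\sigma(Z_q)$ are all nonzero for some qubit $q$. They sum to zero, so they are distinct. They therefore equal $\sigma(e_i)$, $\sigma(e_j)$ and $\sigma(e_k)$ for distinct $i,j,k$, and $e_i+e_j+e_k\in G^\perp$. Minimality forces $t=2$ and
\[
E=(X_q+e_i)+(Y_q+e_j)+(Z_q+e_k).
\]
Each of the three terms lies in $G^\perp$ and has weight at most $t$, so $|L(E)|\le6=2t+2$, contrary to our assumption. Thus every qubit $q$ supports a vector $z_q\in G^\perp$ of weight one.

The elements of $G$ commute with every $z_q$, so $G$ lies in the span of the $z_q$. The vectors $L(z_q)$ have weight at most one and commute with each other. Hence the distinct nonzero ones lie on distinct qubits and are independent. It follows that $G=\ker L$ has a basis of vectors of the forms $z_q$ and $z_q+z_{q'}$. So $G$ acts on at most $2t$ of the $n+t$ qubits. These include the support of $E$, since every $\sigma(e_i)$ is nonzero.

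For each of the at least $n-t$ other qubits $q$, both $X_q$ and $Z_q$ lie in $G^\perp$. Their images have weight at most one and anticommute, so they lie on a common output qubit and span the Pauli operators there. Different qubits $q$ give different output qubits, because $L$ preserves commutation. For the same reason $L(E)$ commutes with all these images, so it is trivial on at least $n-t$ output qubits. Thus $|L(E)|\le t$, a contradiction. \hfill$\blacksquare$

\end{document}
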